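\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Growth Laws for Infinite-Range Spin Exchange at Zero Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite-range Kawasaki exchange in an Ising model quenched to $T=0$ has been predicted to give $L\sim t^{1/3}$ in every dimension and at every magnetization. We prove that $1/3$ is always an upper bound on the growth exponent. We also prove that the prediction fails in the dilute limit on the square lattice, where the exponent is at most $1/4$. Isolated droplets must nucleate new rows in order to grow, and nucleation is limited by the energy released. An asymptotic solution of the dilute limit, which is not rigorous, shows how slow the growth becomes: the droplets are squares of nearly equal side $\ell\simeq\ln t/\ln[(2+\sqrt{19})/3]$ for heat-bath rates.
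\end{abstract}
\maketitle

A global conservation law makes off-critical quenches possible without diffusive transport, and is not expected to alter the non-conserved growth law $L\sim t^{1/2}$ \cite{Bray,Annett,Sire,Conti}. A common way to impose it in an Ising model is to exchange spins at arbitrary distance \cite{Tamayo,Annett,Sire}. Rutenberg \cite{Rutenberg} observed that this dynamics is anomalous at $T=0$. A spin on a domain wall needs a partner on another wall, so the kinetic coefficient is proportional to the broken-bond density $\rho\sim1/L$. He concluded that $L\sim t^{1/3}$ in all dimensions, confirmed this numerically for critical quenches in $d=2$, and stated that off-critical quenches behave similarly.

However, the off-critical case is not settled. Ben-Naim and Krapivsky \cite{BK} modelled the dilute limit as unbiased exchange between clusters. They estimated the exponent to be $1/(d+2)$ for round droplets and $1/(3d)$ for polygons, and quoted an exact value $1/3$ for $d=1$. In two dimensions this leaves three candidates, $1/3$, $1/4$ and $1/6$. We know of no proof that restricts them. Here we prove a bound in every dimension, prove that $1/3$ is wrong for dilute quenches in $d=2$, and then derive a logarithmic law for that case.

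Call the minority spins on $\mathbb Z^d$ particles and the others vacancies. The occupation numbers $\eta_x$ are initially independent with mean $p\in(0,1/2]$. The {\em type} of a site is its number of occupied neighbours, and a particle of type $0$ is a {\em monomer}. Let $P_i(t)$ and $V_i(t)$ be the densities of particles and vacancies of type $i$. Moving a particle of type $j$ to a distant vacancy of type $i$ removes $2(i-j)$ broken bonds. The move is accepted if $i>j$, rejected if $i<j$, and accepted with probability $w\in(0,1]$ if $i=j$. Heat-bath rates have $w=1/2$ and Metropolis rates have $w=1$.

We work in the thermodynamic limit. This is the process in which a vacancy of type $i$ is filled at rate $b_i$, and a particle of type $i$ is removed at rate $a_i$, where
\begin{equation}
b_i=wP_i+\sum_{j<i}P_j,\qquad a_i=wV_i+\sum_{j>i}V_j .
\end{equation}
The density $p$ is conserved. The number of broken bonds per site is $\rho=\sum iV_i=\sum(2d-i)P_i$, and energy-lowering exchanges occur at rate $\Delta=\sum_{j<i}P_jV_i$ per site. From these definitions,
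\begin{equation}\label{basic}
2\Delta\le-\dot\rho\le4d\Delta,\qquad \Delta\le\rho^2,\qquad \rho\,(P_0+V_{2d})\le4d\Delta .
\end{equation}
Also $b_i\le p$ for all $i$, $b_i\le\rho$ for $i<2d$, $a_i\le\rho\le2dp$ for $i>0$, and $a_1\ge w\rho/2d$. We use the length $L=p/\rho$ and the scaled time $s=pt$, in which the prediction of Ref.~\cite{Rutenberg} reads $L\sim s^{1/3}$. Positive constants $c,C$ depend only on $d$ and $w$.

Our first theorem is that {\em for every $d$, $p$ and $q>2$,}
\begin{equation}\label{A}
\int_0^\infty\rho^3\,\ln^q(2+1/\rho)\,dt=\infty .
\end{equation}
Thus $L$ cannot stay above $t^{1/3}(\ln t)^\gamma$ for any $\gamma>1$. This is a time-averaged bound of the kind that Kohn and Otto \cite{KO} obtained for Cahn--Hilliard equations.

Our second theorem is for $d=2$. {\em For every $\epsilon>0$, all sufficiently small $p$, and all $0\le s\le p^{-1/100}$,}
\begin{equation}\label{B}
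L(s)^2\le p^{-\epsilon}\Big[1+\int_0^s\frac{ds'}{L(s')^2}\Big].
\end{equation}
A law $L\sim s^z$ with $z<1/2$ makes the two sides of order $s^{2z}$ and $p^{-\epsilon}s^{1-2z}$. So for any $z>1/4$ and $\kappa>0$, no bound $L\ge\mathrm{const}\times s^z$ can hold throughout $1\le s\le p^{-\kappa}$ as $p\to0$. [The power $1/100$ has not been optimized.]

Both proofs start from the entropy balance, following Holley \cite{Holley}, and turn it into a speed limit in the manner of Ref.~\cite{SFS}. Let $\nu(\eta)>0$ be the probability of a pattern $\eta$ in a finite box at time $t$. Let $\eta^x$ be the pattern with site $x$ flipped, and let $i$ denote the type of the flipped site. Define
\begin{equation}
D(t)=\sup_{\rm boxes}\ \sum_{\eta:\,\eta_0=0}\Big(\sqrt{P_i\,\nu(\eta)}-\sqrt{V_i\,\nu(\eta^0)}\Big)^2 ,
\end{equation}
where the boxes contain the origin and its neighbours. The sum increases with the box, by convexity. We claim that if $\rho\le r\le1/2$ during a time interval $I$, then
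\begin{equation}\label{entropy}
\int_I(D+\Delta)\,dt\le Cr\ln\frac{2+|I|}{r}.
\end{equation}

The entropy of a box changes at the rate $\sum_{x,\eta}\nu(\eta)c_x(\eta)\ln[\nu(\eta)/\nu(\eta^x)]$. Here $c_x\le1$ is the flip rate, conditionally averaged when $x$ is on the boundary. By the log-sum inequality, any part of $c_x$ that carries total flux $j$ contributes at least $j\ln j$. So a boundary site contributes at least $-1/e$, and the energy-lowering moves at an interior site contribute at least $2\Delta\ln2\Delta$. The neutral moves at an interior site contribute
\[
w\sum_{\eta:\,\eta_x=0}\big[P_i\nu(\eta)-V_i\nu(\eta^x)\big]\ln\frac{P_i\nu(\eta)}{V_i\nu(\eta^x)} .
\]
The factor $P_i/V_i$ could be inserted because the bracket sums to $P_iV_i-V_iP_i=0$ for each $i$.

Now use $(u-v)\ln(u/v)\ge4(\sqrt u-\sqrt v)^2$, divide by the volume, and let the box grow. The entropy per site lies between $0$ and $Cr\ln(1/r)$, since a lattice line is determined by one spin and its broken bonds. Hence
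\[
4w\int_ID\,dt\le Cr\ln(1/r)-\int_I2\Delta\ln2\Delta\,dt .
\]
Since $\int_I2\Delta\,dt\le r$, Jensen's inequality gives (\ref{entropy}).

Write $j_x(\eta)=b_i\nu(\eta)-a_i\nu(\eta^x)$ for the net current out of a pattern with $\eta_x=0$, and let $\Gamma=\sum P_iV_i$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{speed1}
\sum_\eta|j_x(\eta)|\le2\sqrt{\Gamma D}+2\Delta .
\end{equation}
For local functions $\varphi_x\ge0$ that vanish when $\eta_x=1$, we first use $u-v\le2\sqrt u(\sqrt u-\sqrt v)$ and drop the energy-lowering removals. Cauchy--Schwarz then gives
\begin{equation}\label{speed2}
\sum_{x\in\Lambda}\sum_\eta j_x\varphi_x\le C\Big[|\Lambda|\,(D+\Delta)\,\Big\langle\sum_{x\in\Lambda}b_i\varphi_x^2\Big\rangle\Big]^{1/2}.
\end{equation}

To prove (\ref{A}), suppose that the integral is finite, so that $\rho\to0$. Let $I_k$ be the time interval on which $2^{-k-1}<\rho\le2^{-k}$. The numbers $m_k=8^{-k}k^q|I_k|$ are summable, and (\ref{entropy}) gives $\int_{I_k}D\le Ck2^{-k}$ for large $k$. Since $\Gamma\le\rho^2+P_0+V_{2d}$, Eq.~(\ref{basic}) gives $\int_{I_k}\Gamma\le4^{-k}|I_k|+C$. Therefore
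\[
\int_{I_k}\sqrt{\Gamma D}\,dt\le C\big(k^{1-q}m_k+k2^{-k}\big)^{1/2},
\]
which is summable for $q>2$. The right side of (\ref{speed1}) is thus integrable in time.

Let $\Psi_R=\langle|\bar\eta_R-p|\rangle$, where $\bar\eta_R$ is the average over a cube of side $R$. Equation (\ref{speed1}) bounds $|\dot\Psi_R|$ uniformly in $R$. So there is a time $t_0$ after which no $\Psi_R$ changes by more than $p(1-p)$. By ergodicity, $\Psi_R(t_0)\to0$ as $R\to\infty$, because the configuration is a translation-covariant function of independent spins and clocks. But $\rho\to0$ forces $\Psi_R(t)\to2p(1-p)$ for each $R$. This contradiction proves (\ref{A}).

The reason for (\ref{B}) is that an isolated droplet can leave its bounding rectangle only by filling a vacancy of type $1$. The resulting bump hops away at a rate of order $\rho$, unless a second particle joins it first. New rows are therefore started at a rate of order $b_1b_2/\rho$ per site of a facet. We show in two steps that the time integral of this rate is almost bounded. Three further steps convert this into a bound on droplet size. From now on $d=2$, and we put
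\[
B=b_1+a_3,\qquad M=b_2+a_2,\qquad\mbox{so that}\quad B\le M\le\rho .
\]

The first step ties nucleation to dissipation. For every integer $n\ge1$ and every $\zeta\in(0,1)$,
\begin{equation}\label{static}
BM\le C_n\big[(D+\Delta)/\zeta+\zeta^n\big].
\end{equation}
The terms $b_1a_2$ and $a_3b_2$ are at most $\Delta$. By particle-hole symmetry it remains to bound $b_1b_2\le2P_0\rho+P_1^2+P_1P_2$, whose first term is covered by (\ref{basic}). If $V_2+V_3+V_4\ge\rho/8$, then $P_1\rho\le8\Delta$ and we are done. We may thus assume $V_1\ge\rho/2\ge\max(P_1,P_2)$.

A particle of type $1$ is next to a vacancy of type at least $2$, or is next to a particle of type $2$, or belongs to an isolated dimer. By the definition of $D$, the density of such dimers is at most $C(D+P_1P_0)/V_1$. Hence $P_1^2\le C(D+\Delta+P_1P_2)$, and only $P_1P_2$ is left.

Let $z_i=P_i/V_i$. If $z_2\le1/\zeta$ then $P_1P_2\le\Delta/\zeta$, and if $z_1\le\zeta^n$ then $P_1P_2\le\zeta^n$. So assume $z_2>1/\zeta$ and $\zeta^n<z_1\le1$. The least integer $m\ge1$ with $z_1z_2^{m-1}\ge1$ is then at most $n+1$. Put $R=4m^2+2n$. Choose a pattern on $[-R-1,R+1]^2$ that has a vacancy of type $1$ at the origin and has probability at least $c_nV_1$.

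We follow a path of patterns from this one, as in the path method for Poincar\'e inequalities \cite{DS}. Each step flips a site of type $1$ or $2$. A weight $\omega$ starts at $1$, is multiplied by $z_i$ at a filling, and is divided by $z_i$ at a removal. Let $v=\sqrt{\nu/\omega}$. A step between $\eta$ and $\eta^x$, with $\eta_x=0$, satisfies
\[
D\ge P_i\,\omega(\eta)\,[v(\eta)-v(\eta^x)]^2,\qquad P_i\,\omega(\eta)=V_i\,\omega(\eta^x).
\]
If $\omega\ge z_1$ throughout, the coefficient is at least $z_1P_2$ for both types. A path of at most $C_n$ steps then gives
\begin{equation}\label{path}
P_1P_2=z_1P_2V_1\le C_n\big[D+z_1P_2\,\nu_{\rm end}/\omega_{\rm end}\big].
\end{equation}
The last term is at most $\Delta$ if the final pattern has a vacancy of type at least $3$. It is at most $C\Delta$ if that pattern has a monomer, and at most $\zeta^n$ if $\omega_{\rm end}\ge\zeta^{-n}$. So it suffices to reach one of these three endings.

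Start with the $1\times1$ occupied rectangle next to the origin. To extend a rectangle, fill the row along one of its sides. Work outward from the particles already in that row, or from one end if it is empty. Stop the path if a vacancy of type at least $3$ is met. Otherwise every filling has type $2$, except possibly the first in an empty row. During an extension $\omega$ stays above $z_1$ times its starting value. A complete extension does not lower $\omega$ if the row was non-empty or has length at least $m$.

Extend into non-empty rows for as long as both sides are shorter than $m$. If this process halts, the rectangle is isolated. We then strip it row by row down to a monomer. Each stripping is the reverse of an extension into an empty row shorter than $m$, so it raises $\omega$, and $\omega\ge z_1$ on the way.

If instead a side reaches $m$, use rows of length at least $m$ to make a $2m\times2m$ square, and then extend this to $[-R,R]^2$. In the last stage a row with $k$ vacancies multiplies $\omega$ by at least $z_2^{k/2}$. The vacant cluster of the origin must reach the edge of $[-R,R]^2$, since otherwise its last site to be filled would have type $4$. So the last stage fills at least $R-4m^2=2n$ vacancies, and $\omega_{\rm end}\ge\zeta^{-n}$. This proves (\ref{static}).

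The second step accounts for the lifetime of a bump. Fix a small $\epsilon>0$, put $N=p^{-1/100}$, and fix a final time $t_*\le N/p$. Time integrals now run over $[0,t_*]$. By (\ref{basic}) we have $cp/N\le\rho\le4p$. Applying (\ref{entropy}) to each interval on which $\rho$ halves gives
\begin{equation}\label{logs}
\int\frac{D+\Delta}{\rho}\,dt\le C\ln^2p .
\end{equation}
For constants $c_0,C_0$ to be fixed below, define $\theta(t)\in[0,1]$ by
\begin{equation}\label{theta}
\dot\theta=c_0\rho\,\theta-C_0M(1-\theta),\qquad\theta(t_*)=0 .
\end{equation}
It plays the part of the probability that a bump is joined before it leaves. We claim that for small $p$
\begin{equation}\label{budget}
\int\theta\,b_1\,dt\le C\int\frac{BM}{\rho}\,dt\le p^{-\epsilon}.
\end{equation}
The second inequality follows from (\ref{logs}) and (\ref{static}), with $\zeta=p^{\epsilon/2}$ and $n$ large.

For the first, let $Z$ solve $\dot Z=B-c_0\rho Z$ with $Z(0)=0$. Integrating the derivative of $Z\theta$ gives $\int\theta B\le C_0\int ZM$. Integrating that of $Z^2$ gives $c_0\int\rho Z^2\le\int ZB$. By Cauchy--Schwarz, $\int ZB\le C\int B^2/\rho\le C\int BM/\rho$.

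Let $\tilde M$ be the density of sites with at least two broken bonds, so that $w\tilde M\le M\le\tilde M\le\rho$. A flip creates at most five such sites. Energy-lowering exchanges and neutral exchanges of types $1,2,3$ have total flux at most $C(\tilde M^2+\rho B)$. A neutral exchange of type $0$ or $4$ relocates an isolated spin. It can raise the count only by landing next to a site with a broken bond, which has flux at most $C\rho B$. Hence $d\tilde M/dt\le C(\tilde M^2+\rho B)$.

Since also $|\dot\rho|\le C\rho B$, the function $h=\min(\tilde M/\rho,\delta)$ obeys $\dot h\le\frac12c_0\rho h+CB$ for a small constant $\delta$. Integrating the derivative of $Zh$ gives
\[
\tfrac12c_0\int\rho Zh\le\int Bh+C\int ZB\le C\int BM/\rho .
\]
As $\rho h\ge\delta M$, this proves (\ref{budget}).

The third step shows that droplets are isolated. Let $\Lambda$ be a square of side $W=\lceil N^{20}\rceil$, and measure diameters in the maximum norm. Call a configuration {\em exceptional} if $\Lambda$ holds a monomer together with another particle, or if its particles have diameter above $3N^2$. Then for $t\le t_*$,
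\begin{equation}\label{isolated}
\mathrm{Prob}(\mbox{exceptional})\le Cp^2W^4N .
\end{equation}

Let $\Lambda'$ be the concentric square of side $3W$. Consider the event that a given site of $\Lambda'$ holds a monomer while $\Lambda'$ holds another particle. It is left at rate at least $a_0\ge c$. It is entered with flux at most $Cp^2W^2$, since sites are occupied with probability $p$, are filled at rate at most $p$, and lose non-monomers at rate at most $4p$. Its probability therefore stays below $Cp^2W^2$. So, except with probability $Cp^2W^4N$, no such monomer is present at time $t$, none gains a neighbour before $t_*$, and $\Lambda'$ initially holds only monomers.

Now follow a non-monomer of $\Lambda$ backward in time. At its birth, jump to an occupied neighbour. Stop when the particle being followed is a monomer. The jumps use rings of rate-$p$ clocks along a lattice path. So the probability that some trace makes $k=\lceil N^2\rceil$ jumps is at most $W^2(4N)^k/k!$, which is negligible. Otherwise every trace stays in $\Lambda'$ and stops when a monomer gains a neighbour. Two traces cannot stop at different times, because the monomer at the later time would coexist with the particle on the other trace. All traces therefore stop at the same event, which proves (\ref{isolated}).

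The fourth step constructs a measure of the height of a droplet. Let $A$ be the set of particles in $\Lambda$ that have an occupied neighbour in $\Lambda$. Call $y\in A$ {\em anchored} if $A$ contains one of $y\pm e_1$, $y\pm2e_1$, $y+e_2$, and {\em loose} otherwise. A loose particle has only one neighbour in $A$, which lies below it and is anchored. Let $Q(y)=\{z:z\le y\}$, with the coordinatewise order. Let $H$ be the union of $Q(y)$ over anchored $y$, and let $r_j$ be the right end of row $j$ of $H$. Note that $A\subset H+e_2$.

For $0<\mu\le1/4$ put $g(z)=\exp(\mu z_1+z_2)$, and let $g$ of a set be the sum over its sites. Set $q_y=1$ for anchored particles and $q_y=\theta$ for loose ones, and define
\begin{equation}
F=\sum_{z\in\mathbb Z^2}g(z)\Big[1-\prod_{y\in A,\ y\ge z}(1-q_y)\Big].
\end{equation}
This is the mean weight covered when each $Q(y)$ is kept independently with probability $q_y$. It increases with $A$, and raising several $q_y$ gains at most the sum of the separate gains. Write $F_y=\partial F/\partial q_y$ and $K=\partial F/\partial\theta=\sum_{y\ \rm loose}F_y$. Summing geometric series gives
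\[
g(H)\le F\le e\,g(H),\qquad\sum_jg(r_j,j)\le\mu F,\qquad g(Q(x))\le Cg(x)/\mu .
\]

Call a configuration {\em regular} if $\Lambda$ is non-empty, holds no monomer, and there is no particle within distance $3$ of its boundary. We claim that in a regular configuration the gain in $F$ from filling a vacancy $x$ next to $A$ can be split into non-negative parts $\sigma_x+\lambda_x$, with
\begin{equation}\label{split}
\sum_x\sigma_x\le C\mu F,\qquad\sum_xb_i\lambda_x\le C(1-\theta)MK+C\theta b_1F/\mu .
\end{equation}
Moreover $\sigma_x=0$ if $x$ has type $4$ or would be loose. Let $x=(x_1,j)$. Filling it can newly anchor only $x$, $x\pm e_1$, $x\pm2e_1$ and $x-e_2$. There are three cases.

(i) The new particle is loose. Then $x$ has type $1$ and lies in $H+2e_2$. The gain is at most $\theta g(Q(x))$, plus $(1-\theta)F_y$ if $y=x-e_2$ was loose. We put it in $\lambda_x$. The sum of $g(Q(x))$ over $H+2e_2$ is at most $CF/\mu$, as required.

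(ii) The new particle is anchored and $x_1\le r_j+2$. The gain is at most $g(Q(x+2e_1)\setminus H)$. This vanishes for all but four sites of the row, and is at most $Cg(r_j,j)$. We put it in $\sigma_x$. A particle directly above a vacancy cannot be loose, so any vacancy with an upper neighbour lies in $H$ and belongs to this case. If $x$ has type $4$, every newly anchored particle is already in $H$, and the gain is zero.

(iii) The new particle is anchored and $x_1\ge r_j+3$. Then $x$ has no upper neighbour, so row $j$ has a particle within distance $2$ of $x$. All such particles are outside $H$, hence loose. In particular $x-e_1$ and $x+e_1$ are not both occupied, so $b_i\le b_2\le M$. First anchor the loose particles concerned. This gains at most $(1-\theta)F_y$ for each, which we put in $\lambda_x$. Each $y$ is concerned for at most five sites $x$.

Adding $x$ itself now gains nothing unless one of those particles, $y$, lies to its left in row $j$. Let $k$ be the number of particles of row $j$ to the right of $y$ before the move. The remaining gain is at most $Cg(y)(1-\theta)^k$. For $k=0$ this holds because $Q(x)\setminus Q(y)$ has at most two columns. For $k\ge1$ the lower rows of those columns are already in $H$, and their sites in row $j$ are uncovered with probability at most $(1-\theta)^k$.

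If $\theta<1/2$ we put this gain in $\lambda_x$, using $F_y\ge g(y)(1-\theta)^k$. If $\theta\ge1/2$ we put it in $\sigma_x$. Its sum along row $j$ is then geometric, and is at most $Cg(r_{j-1},j-1)$. This proves (\ref{split}).

The fifth step combines these estimates. Let $\bar F$ be $F$ evaluated on the reflected set $-A$. For $p^{-2\epsilon}\le X\le3N^2$ put
\begin{equation}
\alpha=\frac{20\ln N}{X},\qquad\mu=\alpha p^{-\epsilon},\qquad f=\min\big\{1,(e^{-X}F\bar F)^\alpha\big\},
\end{equation}
with $f=0$ when $A$ is empty. For small $p$ we have $\alpha\le\mu\le1/4$. A dimer has $F\bar F\le C/\mu^2$, so $f\le CN^{-20}$. If $A$ has diameter at least $2X$, attained vertically, then $\ln F\bar F\ge2X(1-\mu)-2$ and $f=1$. By lattice symmetry,
\begin{equation}\label{diam}
\mathrm{Prob}(\mathrm{diam}\,A\ge2X)\le2\langle f\rangle .
\end{equation}
The evolution of $\langle f\rangle$ is
\[
\frac{d}{dt}\langle f\rangle=\sum_{x\in\Lambda}\sum_\eta j_x(\eta)\,[f(\eta^x)-f(\eta)]+\dot\theta\,\langle\partial_\theta f\rangle .
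\]
Every removal makes a non-positive contribution, so we may keep or discard it.

Consider first the fillings and the $\dot\theta$ term in irregular configurations. Only fillings next to a particle of $\Lambda$ change $f$. Also $|\dot\theta|\le Cp$ and $\partial_\theta f\le C|A|$. So these terms are at most $Cp$ per particle in $\Lambda$. Exceptional configurations contribute at most $Cp^3W^6N$. Other configurations with a particle near the boundary have probability at most $CpW$, and contribute at most $Cp^2WN^4$. A lone monomer can only become a dimer, which contributes at most $Cp^2W^2N^{-20}$. The total is at most $Cp^2W^2N^{-16}$.

In a regular configuration a filling changes $F$ and $\bar F$ by bounded factors. The mean value theorem then gives
\[
f(\eta^x)-f(\eta)=k_x\frac{\sigma_x+\lambda_x}{F}+\bar k_x\frac{\bar\sigma_x+\bar\lambda_x}{\bar F},
\]
where $0\le k_x\le C\alpha f(\eta)$. Here $k_x=0$ if $f(\eta)=1$, and $k_x\ge c\alpha f(\eta^x)$ if $f(\eta^x)<1$. The barred term has the same properties and is treated in the same way.

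To $\varphi_x=k_x\sigma_x/F$ we apply (\ref{speed2}). By (\ref{split}), and since $b_i\le\rho$ wherever $\sigma_x\neq0$, we have $\sum_xb_i\varphi_x^2\le C\rho(\alpha\mu)^2f$.

In the $\lambda$ part we keep all fillings, and only the removals of loose particles. These removals have not been used yet, since $\sigma=0$ for them. Removing a loose $y$ lowers $F$ by at least $\theta F_y$, and happens at rate $a_1\ge c\rho$. [If it leaves a monomer, the move appears nowhere else, and it lowers an $f<1$ by at least $\alpha f\theta F_y/F$ directly.] Including the $\dot\theta$ term, a regular configuration with $f<1$ contributes at most
\[
\alpha f\,\frac KF\big[\dot\theta+C(1-\theta)M-c\rho\theta\big]+C\,\frac{\alpha\theta b_1}{\mu}\,f .
\]
One with $f=1$ contributes nothing positive. The constants in the bracket depend only on $w$. We take them as $C_0$ and $c_0$ in (\ref{theta}), and the bracket vanishes.

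Thus $u=\langle f\rangle/W^2$ satisfies $u(0)\le Cp^2$ and
\begin{equation}
\dot u\le Cp^{\epsilon}\theta b_1u+C\alpha\mu\sqrt{\rho(D+\Delta)\,u}+Cp^2N^{-16}.
\end{equation}
By (\ref{budget}), the first term only multiplies $u$ by a constant. Let $Y=\int_0^{pt_*}L^{-2}ds$, so that $\int\rho^2dt=pY$. Cauchy--Schwarz and (\ref{logs}) give $[\int\sqrt{\rho(D+\Delta)}\,dt]^2\le CpY\ln^2p$. Gronwall's inequality now yields
\begin{equation}\label{tail}
u(t_*)\le Cp\,\big[p^{-3\epsilon}Y/X^4+N^{-15}\big].
\end{equation}

Take $X_0=p^{-2\epsilon}\sqrt{1+Y}$, which is $o(W)$ since $Y\le16N$. Sum (\ref{diam}) and (\ref{tail}) over $X=2^kX_0\le3N^2$ with weights $CX^2$, and use (\ref{isolated}) for larger diameters. Sets $A$ of diameter at least $2X_0$ are then seen to carry a mean mass of at most $CpW^2(p^\epsilon+N^{-11})$. This is a vanishing fraction of the total mean mass $pW^2$.

Every other particle lies in a horizontal run within $\Lambda$ of length at most $3X_0$. The mean number of runs is at most $\rho W^2+pW$. Hence $p/2\le3X_0\rho(t_*)$ for small $p$, that is, $L^2\le36p^{-4\epsilon}(1+Y)$. Since $\epsilon$ is arbitrary, (\ref{B}) is proved.

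We now ask how the dilute system actually coarsens, taking $p\to0$ and then $s\to\infty$. What follows is a self-consistent asymptotic solution, not a theorem. We assume that the system reaches a state of isolated rectangles, with number density $n_d$ and sides of order $\ell\gg1$, each missing a few particles at its corners.

The missing particles at a corner form a Young diagram. A box is added at rate $a_2$ and removed at rate $b_2$, so each box has equilibrium weight $\chi=a_2/b_2<1$. A diagram has at least $k$ rows of length $j$ with probability $\chi^{jk}$. Counting removable and addable boxes gives $V_2$ and $P_2$. Counting removable and addable dominoes gives densities that we call $U$ and $U'$:
\begin{equation}
V_2=\chi P_2=\frac{4n_d\chi}{1-\chi},\qquad U=\chi^2U'=\frac{8n_d\chi^2}{1-\chi^2}.
\end{equation}
These are consistent with $\chi\simeq V_2/P_2$ for any $\chi$. Its value is fixed by the rare excitations, which are bumps (particles of type $1$) and pits (vacancies of type $3$). Both hop between facets at the rate $wV_1\simeq wP_3\sim n_d\ell$, which is much faster than the corner moves.

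A bump has three possible fates. First, it may jump into a vacancy of type $2$, at rate $V_2$, which lowers the energy. Second, it may gain a neighbour, at rate $2wP_2$. The length of the new row then performs a biased random walk, and the row is completed with probability $1-\chi$. Rows are therefore created with flux
\[
J=2wP_1P_2(1-\chi)=8wn_dP_1 .
\]
Third, the bump may land on the outer box of a removable domino, which turns the inner box into a pit. With probability $1/2$ this pit hops away before the bump does. So bumps become pits with flux $wP_1U/2$.

Pits turn back into bumps with flux $wV_3U'/2$, and are filled irreversibly with flux $V_3P_2$. [A pit that widens closes again, since $\chi<1$.] Balancing these fluxes gives $V_3=P_1w\chi^2/(1+w+\chi)$. With $\Delta\simeq P_1V_2+P_2V_3$ we obtain
\begin{equation}\label{micro}
\frac\Delta J=\frac1{2w(1-\chi)}\Big[\chi+\frac{w\chi^2}{1+w+\chi}\Big].
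\end{equation}

The conservation laws determine the same ratio. A side of length $\ell$ gains rows at rate $\gamma\ell$, where $\gamma=J/V_1$. It loses a row only when that row is eroded to a single particle, at a rate of order $n_d\ell\chi^\ell$. There is thus a sharp critical length $\ell_c$, as for rectangular droplets in a field \cite{NS}, given by
\begin{equation}\label{crit}
\chi^{\ell_c}\sim\gamma/n_d .
\end{equation}
A droplet with a side below $\ell_c$ evaporates. The others obey $\dot\ell_1=2\gamma\ell_2$ and $\dot\ell_2=2\gamma\ell_1$, so they become squares and all grow by a common factor.

Mass conservation requires $-\ell_c^2\dot n_d=4\gamma n_d\langle\ell^2\rangle$. Rows are created with flux $J=4\gamma n_d\langle\ell\rangle$ and are lost with flux $-2\ell_c\dot n_d$. Each row carries two broken bonds, so the difference of these fluxes is $\Delta$. Hence
\begin{equation}\label{macro}
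\frac\Delta J=\frac{2\langle\ell^2\rangle}{\ell_c\langle\ell\rangle}-1 .
\end{equation}

Apart from the common factor, the size distribution is frozen, and $\ell_c$ cuts ever further into its tail. Row addition is a linear birth process, which has an exponential tail. We assume accordingly that the logarithmic slope of the tail diverges. The survivors then become monodisperse and $\Delta/J\to1$. [A power-law tail with finite variance would only change this constant.] Equation (\ref{micro}) becomes
\begin{equation}
(1+3w)\chi^2+(1+w+2w^2)\chi=2w(1+w).
\end{equation}
Finally $\gamma=\dot\ell/2\ell$ and $n_d=p/\ell^2$, so (\ref{crit}) gives $d\ell/ds\sim\chi^\ell$ up to powers of $\ell$. The growth law is
\begin{equation}\label{log}
4L\simeq\ell\simeq\frac{\ln s}{\ln(1/\chi)},\qquad
\frac1\chi=\begin{cases}(2+\sqrt{19})/3&\mbox{heat bath,}\\ (1+\sqrt5)/2&\mbox{Metropolis.}\end{cases}
\end{equation}

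The neglected terms are small on this solution. A droplet gains rows at a rate of order $1/t$ and completes each in a time of order $\ell/n_d$. It therefore carries an excitation with probability of order $\ell^3/s$, so its corners have time to equilibrate and pairs of excitations can be ignored. Rows that start near a corner give relative corrections of order $1/\ell$. The value of $\chi$ is also stable. If it is too large, (\ref{micro}) shows that too few rows are created, so the evaporated mass fills the corners and lowers $\chi$.

Logarithmic growth of faceted domains is known to arise from energy barriers at $T>0$ \cite{SHS}. Here no move raises the energy. The barrier is entropic, as in the backgammon model \cite{Ritort}.

In conclusion, $1/3$ is a rigorous upper bound on the growth exponent of infinite-range exchange at $T=0$, but it is not always attained. For dilute quenches on the square lattice we have proved that the exponent is at most $1/4$. The asymptotic solution (\ref{log}) indicates that none of the three proposed powers survives. We have not proved a lower bound on $L$, and (\ref{B}) does not cover $t\to\infty$ at fixed $p$. There, cascades of coalescence of the kind found in bootstrap percolation \cite{AL} can supply concave corners without nucleation, and may eventually restore a power law.

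\end{document}
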